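# Beyond Gaussian Rate Splitting: The Capacity of Fading Channels with Asymptotically Perfect Channel-State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastore, Koch and Fonollosa derived a rate-splitting lower bound on the capacity of fading channels with imperfect receiver channel-state information (CSI). For vanishing Gaussian estimation errors, their bound approaches the Gaussian-input mutual information. They left open whether Gaussian inputs approach capacity. We extend their bound to arbitrary inputs and obtain a strict improvement at every signal-to-noise ratio (SNR), except in degenerate cases. We then determine the capacity, for any error distribution, up to a term that vanishes with the error variance uniformly in the SNR. For Gaussian errors of variance $\epsilon$, Gaussian inputs are asymptotically optimal if and only if $\epsilon\cdot\mathrm{SNR}\to0$. When $\epsilon\cdot\mathrm{SNR}\to\infty$, they lose $\log\log(\epsilon\cdot\mathrm{SNR})-1-\gamma+o(1)$ nats. Finally, we determine the capacity of every stationary Rayleigh fading channel with a spectral density to within four nats.

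## 1. Model and previous results

Consider the memoryless channel
$$Y=HX+Z,\qquad H=\hat H+\tilde H,\qquad E[\tilde H\mid\hat H]=0,\qquad E|H|^2=1 .$$
Here $Z\sim\mathcal{CN}(0,1)$, and $X$, $Z$, $(\hat H,\tilde H)$ are independent. The receiver knows $\hat H$. Write
$$g=|\hat H|^2,\qquad V=E[|\tilde H|^2\mid\hat H],\qquad m=g+V,\qquad \epsilon=EV .$$
With $X_G\sim\mathcal{CN}(0,\rho)$, put
$$C=\sup_{E|X|^2\le\rho}I(X;Y|\hat H),\qquad I_G=I(X_G;Y|\hat H),\qquad C_{\rm coh}=E\log(1+\rho|H|^2).$$
Logarithms are natural and $\gamma$ is Euler's constant. The variable $W$ is unit-mean exponential, $G$ is $\mathcal{CN}(0,1)$, and both are independent of everything else. The *Rayleigh model* has independent $\hat H\sim\mathcal{CN}(0,1-\epsilon)$ and $\tilde H\sim\mathcal{CN}(0,\epsilon)$.

Improving on Médard [2], Pastore, Koch and Fonollosa [1, Theorem 4] proved
$$C\ge I_G\ge R^\star:=E\int_0^1\frac{g\,dt}{tVW+(1-t)m+1/\rho}. \tag{1}$$
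They state (1) with the integral evaluated. Let $\Phi$ be the conditional entropy power of the error, $\Phi(\hat h)=e^{h(\tilde H|\hat H=\hat h)}/(\pi e)$. Their Theorem 5 shows that if the law of $H$ is fixed, $\epsilon\to0$, $V\le1$ and $V\le M\Phi$ for a constant $M$, then
$$\limsup_{\rho\to\infty}\,(I_G-R^\star)\le \Pr(H\ne0)\log M. \tag{2}$$
They conclude that finding the high-SNR capacity requires assessing Gaussian inputs, which "may in fact be optimal when the CSI is asymptotically perfect."

The other closest results known to me are the following.

* Wang and Zhang [5] and Kramer [6] obtain further achievable rates from better decoding metrics. Rates achieved with i.i.d. Gaussian codebooks cannot exceed $I_G$.
* Lapidoth and Shamai [3] treat the regime $\rho\epsilon\to0$, where the CSI is effectively perfect.
* Lapidoth and Moser [4] show that $C=\log\log\rho+\text{const}+o(1)$ for a *fixed* error law of finite entropy. This does not cover CSI that improves with $\rho$.
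* Yang and Combes [7] treat imperfect CSI as the number of receive antennas tends to infinity, under an additional peak constraint.
* For stationary Gaussian fading, Lapidoth [8] found the capacity pre-log under a peak constraint. For bandlimited fading his bounds differ by a term of order $\log\log\rho$. Equality of the peak- and average-power pre-logs is recorded as a belief in [9, Section III].

## 2. New results

### A strictly better bound at every SNR

For an input $X$ of finite second moment, let
$$U_s=\sqrt s\,X+G,\qquad \Sigma_s=\operatorname{Var}(X|U_s),\qquad P_s=E[|X|^2\mid U_s],$$
and define
$$R[X]=\int_0^\infty E\left[\frac{g\,\Sigma_s^2}{g\Sigma_s+VP_s+1}\right]ds,\qquad R^\sharp=\sup_{E|X|^2\le\rho}R[X]. \tag{3}$$
Like $R^\star$, these quantities depend on the channel only through the law of $(g,V)$.

**Theorem 1.**

(a) $I(X;Y|\hat H)\ge R[X]$ for every such $X$, and $R[X_G]=R^\star$.

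(b) If $\Pr(gV>0)>0$, then $C\ge R^\sharp>R^\star$ for every $\rho>0$.

### The capacity

Define
$$\psi(t)=I(H;\sqrt t\,H+Z\mid\hat H),\qquad \bar\psi(t)=E\log(1+tV).$$
The two functions coincide when the error is conditionally $\mathcal{CN}(0,V)$. Put
$$N(\lambda)=\int_0^\infty e^{-\lambda t-\psi(t)}dt,\qquad \Lambda(\psi)=\log(e\rho)-\min_{\lambda>0}\{\lambda\rho+\log N(\lambda)\}. \tag{4}$$
For the minimizing $\lambda$, let $X_\psi$ have density
$$p_\psi(x)=\frac{e^{-\lambda|x|^2-\psi(|x|^2)}}{\pi N(\lambda)} .$$
Define $\Lambda(\bar\psi)$ and $X_{\bar\psi}$ in the same way. These densities are analogues of the tilted Jeffreys priors of [7].

**Theorem 2.** For every $\rho>0$ and every error distribution,
$$C_{\rm coh}-\Lambda(\psi)\le I(X_\psi;Y|\hat H)\le C\le E\log\bigl(1+\rho(m+\epsilon)\bigr)-\Lambda(\psi). \tag{5}$$
If $E\log|H|^2>-\infty$, the two ends of (5) differ by at most
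$$\delta:=E\log\frac{m+\epsilon}{|H|^2}\le4\epsilon^{1/4}+E\log\Bigl(1+\frac{\epsilon^{1/4}}{|H|^2}\Bigr), \tag{6}$$
which does not depend on $\rho$. Moreover,
$$0\le I_G-\bigl(C_{\rm coh}-E\psi(\rho W)\bigr)\le\delta. \tag{7}$$

In the Rayleigh model, $\delta\le E\log(1+2\epsilon/W)=O(\epsilon\log(1/\epsilon))$. For $\epsilon=10^{-3}$, this determines the capacity to within $0.014$ nat at every SNR.

For asymptotic statements we use the following assumption.

> **(AP)** The law of $(\hat H,\tilde H)$ may depend on $\rho$, the law of $H$ is fixed with $E\log|H|^2>-\infty$, and $\epsilon\to0$ as $\rho\to\infty$.

The logarithmic moment condition is not assumed in [1]. It holds whenever $H$ has a bounded density near zero, and it gives $C_{\rm coh}=\log\rho+E\log|H|^2+o(1)$. Below, $D(\cdot\|\cdot)$ is the relative entropy between the laws of its arguments.

**Corollary 3.** Under (AP), at any rate of decay of $\epsilon$,
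$$C=C_{\rm coh}-\Lambda(\psi)+o(1),\qquad C-I_G=D(X_G\|X_\psi)+o(1).$$

(a) If $\rho V\to0$ in probability, then $C-I_G\to0$. If $V\le M\Phi$ for a constant $M$, the converse also holds.

(b) Let $\tilde H\sim\mathcal{CN}(0,\epsilon)$, with $\epsilon>0$, be independent of $\hat H$. With $E_1(z)=\int_z^\infty e^{-t}\,dt/t$,
$$C=\log\frac1\epsilon+E\log|H|^2-1+\min_{z>0}\bigl\{(1+\rho\epsilon)z+\log E_1(z)\bigr\}+o(1).$$
If also $\rho\epsilon\to\infty$, then
$$C-I_G=\log\log(\rho\epsilon)-1-\gamma+o(1). \tag{8}$$

This answers the question of [1]. With the prediction-based error variance considered there, $\rho\epsilon\to\infty$. The capacity of the memoryless channel then exceeds every Gaussian-input bound by an unbounded amount.

### Rate splitting reaches capacity

**Theorem 4.** Assume (AP).

(a) $I_G-R^\star=E[\bar\psi(\rho W)-\psi(\rho W)]+o(1)$.

(b) If $E[V/m]\,\log\log\rho\to0$, then
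$$R^\sharp=R[X_{\bar\psi}]+o(1)=C_{\rm coh}-\Lambda(\bar\psi)+o(1).$$
If in addition $V\le M\Phi$, then
$$\limsup_{\rho\to\infty}\,(C-R^\sharp)\le\log M. \tag{9}$$
In particular, $C-R^\sharp\to0$ for conditionally $\mathcal{CN}(0,V)$ errors.

Part (a) identifies the gap that (2) only bounds, with no assumption on $\Phi$. Inequality (9) is the counterpart of (2) with capacity in place of $I_G$. In the Rayleigh model the decay condition holds as soon as $\epsilon\le(\log\log\rho)^{-2}$. Section 6 shows that some decay condition is unavoidable for bounds that use only $(g,V)$.

### Fading with memory

Now let $Y_k=(\hat H_k+\tilde H_k)X_k+Z_k$ with i.i.d. $\mathcal{CN}(0,1)$ noise. The process $\{\hat H_k\}$ is stationary and known to the receiver, and it may be zero. The process $\{\tilde H_k\}$ is independent of it and is stationary circularly symmetric Gaussian, with spectral density $f$ on $[-\frac12,\frac12]$. As before, $E|H_k|^2=1$ and $\epsilon=\int f$.

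Let $C_n=\frac1n\sup I(X^n;Y^n|\hat H^n)$ subject to $\sum_kE|X_k|^2\le n\rho$, and put
$$A(\rho)=\sup_{L>0}\Bigl\{\log L-\int_{-1/2}^{1/2}\log\bigl(f(\nu)+e^L/\rho\bigr)\,d\nu\Bigr\}.$$

**Theorem 5.** For every $f$ and every $\rho>0$,
$$A(\rho)-1+E\log|H_1|^2\le\liminf_n C_n\le\limsup_n C_n\le A(\rho)+1+\log\bigl((1+\epsilon)(1+1/\rho)\bigr).$$
The lower bound also holds under the peak constraint $|X_k|^2\le\rho$.

For Rayleigh fading and $\rho\ge1$, the gap is at most $2+\gamma+\log4<4$ nats. For $\rho<1$ the capacity is at most $\log 2$. Hence the peak- and average-power capacities differ by less than four nats, and their pre-logs agree.

For the rectangular spectrum of width $2B<1$ used in [1], we have $A(\rho)=(1-2B)\log\rho+O(1)$. The capacity is therefore $(1-2B)\log\rho+O(1)$, with no $\log\log\rho$ term.

### Tools

We use four standard facts.

* **I-MMSE** [10]: $I(X;U_S)=\int_0^S\operatorname{mmse}(X|U_s)\,ds$ when $E|X|^2<\infty$. The same identity holds conditionally on side information.
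* **Entropy-power inequality (EPI):** $e^{h(X_1+X_2)}\ge e^{h(X_1)}+e^{h(X_2)}$ for independent complex variables.
* **Duality:** $h(Y)\le-E\log q(Y)$ for every density $q$. Its use for fading converses follows [4].
* **Szegő's theorem** [12]: if $K_n$ is the $n\times n$ Toeplitz covariance matrix of $f$, then $\frac1n\log\det(aI+K_n)\to\int\log(a+f)$ for $a>0$.

## 3. Proof of Theorem 1

Let $R_{g,V}[X]$ denote the integral in (3) with $(g,V)$ held fixed, so that $R[X]=E\,R_{g,V}[X]$.

**(a)** Condition on $\hat H=\hat h$. Since $U_S-X-Y$ is a Markov chain, I-MMSE gives, as in [10],
$$I(X;Y)\ge I(U_S;Y)=I(X;U_S)-I(X;U_S|Y)=\int_0^S\bigl[\operatorname{mmse}(X|U_s)-\operatorname{mmse}(X|U_s,Y)\bigr]ds .$$
Given $U_s$, the covariance of $X$ and $Y$ is $\hat h^*\Sigma_s$, and the variance of $Y$ is $g\Sigma_s+VP_s+1$. Call an estimator *affine* if it has the form $a(U_s)+b(U_s)Y$. The best affine estimator has conditional mean-square error
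$$\Sigma_s-\frac{g\Sigma_s^2}{g\Sigma_s+VP_s+1}.$$
Its mean is at least $\operatorname{mmse}(X|U_s,Y)$. Letting $S\to\infty$ and averaging over $\hat H$ proves the inequality.

For $X_G$, substitute $t=\rho s/(1+\rho s)$. Then $\Sigma_s=\rho(1-t)$ and $\Sigma_s^2\,ds=\rho\,dt$, while $P_s$ is distributed as $\rho(tW+1-t)$. This gives (1).

We record a consequence for later use. Since $I(X;U_S)\ge h(X)+\log\frac S{\pi e}$, any family of affine estimators $\hat X_s$ satisfies, for every $S>0$,
$$R_{g,V}[X]\ge h(X)+\log\frac S{\pi e}-\int_0^SE|X-\hat X_s|^2\,ds. \tag{10}$$

**(b)** The integral (3) is unchanged if $(X,H)$ is replaced by $(X/\sqrt\rho,\sqrt\rho H)$. We may thus take $\rho=1$, since this proof uses only $E|H|^2<\infty$.

The idea is to keep the estimators that are optimal for $X_G$ and perturb the input. Put $t=s/(1+s)$, $\tau=1-t$, and
$$B=\frac{\sqrt s}{1+s}U_s=tX+\sqrt{t\tau}\,G,\qquad \sigma=V|B|^2+m\tau+1,\qquad \hat X_s=B+\frac{\tau\hat H^*}{\sigma}(Y-\hat HB).$$
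Given $(X,G,\hat H)$, the mean-square error is $|X-B|^2-\tau^2\xi$, where
$$\xi=\frac g{\sigma^2}\Bigl[2\sigma Q-g|X-B|^2-V|X|^2-1\Bigr],\qquad Q=\frac{|X-B|^2}{\tau}.$$
We have
$$|X|^2\le2|B|^2+2|X-B|^2,\qquad \sigma Q\ge m|X-B|^2+Q,\qquad Q\le2\tau|X|^2+2|G|^2 .$$
These inequalities give
$$\frac{2gQ}{\sigma^2}-\frac{2g}\sigma\le\xi\le\frac{2gQ}{\sigma}\le4|X|^2\frac{g\tau}\sigma+4|G|^2\frac g\sigma. \tag{11}$$
Also $g\tau/\sigma\le1$ and $g/\sigma\le g/(1+g\tau)$, and the last function has integral $\log(1+g)$ over $t\in[0,1]$. Therefore
$$r(x)=\int_0^1E[\xi\mid X=x]\,dt$$
is well defined, and $|r(x)|$ is at most a constant times $1+|x|^2$.

Let $E|X|^2=1$. Then $E|X-B|^2=1/(1+s)$ and $h(X)=\log(\pi e)-D(X\|X_G)$. Since $\tau^2ds=dt$, averaging (10) over $\hat H$ and letting $S\to\infty$ gives
$$R[X]\ge E\,r(X)-D(X\|X_G). \tag{12}$$
For $X=X_G$ we have $E[\xi|B,\hat H]=g/\sigma$, so $E\,r(X_G)=R^\star$.

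*The function $r$ is not a.e. affine in $|x|^2$.* The contribution to $r$ from the event $\{gV=0\}$ is affine in $|x|^2$, because there either $\xi=0$ or $\sigma$ does not depend on $B$. Let $r_+$ be the contribution from $\{gV>0\}$.

On that event, $\sigma\to\infty$ as $|x|\to\infty$ for fixed $t>0$ and $G$. By (11) and dominated convergence, $r_+(x)=o(|x|^2)$.

On the other hand, suppose $|x|\ge2$, $t\le1/|x|$ and $|G|\le1$. Then $|B|\le2$, $\sigma\le g+5V+1$ and $Q\ge(|x|-2)^2$. The left side of (11) therefore gives, for some $c_0>0$,
$$r_+(x)\ge c_0\frac{(|x|-2)^2}{|x|}-2E\log(1+g)\longrightarrow\infty .$$
No affine function of $|x|^2$ is both unbounded and $o(|x|^2)$. This proves the claim.

*Perturbation.* Let $p_G$ be the density of $X_G$. Choose a disc $\mathcal D$ on which $r$ is not a.e. affine in $|x|^2$. Let $\phi$ be the component of $r1_{\mathcal D}$ orthogonal in $L^2(p_G)$ to $1_{\mathcal D}$ and $|x|^21_{\mathcal D}$. Then $\phi$ is bounded and nonzero, and $\langle\phi,r\rangle=\|\phi\|^2$.

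For small $\eta\in(0,1)$, the function $(1+\eta\phi)p_G$ is a density with second moment one. Its relative entropy from $p_G$ is at most its $\chi^2$-divergence, which is $\eta^2\|\phi\|^2$. By (12),
$$R^\sharp\ge R^\star+(\eta-\eta^2)\|\phi\|^2>R^\star .\qquad\blacksquare$$

## 4. Proof of Theorem 2

**Preliminaries.** By I-MMSE, $\psi'(t)=\operatorname{mmse}(H\mid\hat H,\sqrt tH+Z)$, which is nonincreasing in $t$. Comparison with the linear estimator and Jensen's inequality give
$$0\le\psi'(t)\le E\frac V{1+tV}=\bar\psi'(t)\le\frac\epsilon{1+\epsilon t}. \tag{13}$$
Thus $\psi$ and $\bar\psi$ are concave and nondecreasing, vanish at zero, and are at most $\log(1+\epsilon t)$. In particular, they are subadditive.

Consider the density $e^{-\lambda t-\psi(t)}/N(\lambda)$ on $(0,\infty)$. Its mean is continuous and strictly decreasing in $\lambda$. The mean is at most $1/\lambda$ because $e^{-\psi}$ is nonincreasing. It tends to infinity as $\lambda\downarrow0$ because $\int_0^\infty e^{-\psi}=\infty$. So exactly one $\lambda$ gives mean $\rho$. This $\lambda$ minimizes the convex function in (4), and
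$$E|X_\psi|^2=\rho,\qquad\lambda\rho\le1. \tag{14}$$
Writing out the densities shows that, whenever $E|X|^2=\rho$,
$$D(X\|X_G)+E\psi(|X|^2)=\Lambda(\psi)+D(X\|X_\psi). \tag{15}$$
Hence $\Lambda(\psi)$ is the minimum of the left side. The same statements hold for $\bar\psi$.

Finally, circular symmetry of $Z$ gives
$$I(X;Y|\hat H)=h(Y|\hat H)-\log(\pi e)-E\psi(|X|^2). \tag{16}$$

**Lower bound.** We condition on the true fading, a standard step (see [11]). Let $E|X|^2=\rho$ and $D=D(X\|X_G)$. By the EPI,
$$h(Y|\hat H)-\log(\pi e)\ge h(Y|H,\hat H)-\log(\pi e)\ge E\log(1+\rho|H|^2e^{-D})\ge C_{\rm coh}-D.$$
Combine this with (15) and (16). The choices $X=X_\psi$ and $X=X_G$ give the lower bounds in (5) and (7).

**Upper bound.** Let $E|X|^2\le\rho$ and put $b=m+1/\rho$. Given $\hat H$, apply duality with $q(y)=b^{-1}p_\psi(y/\sqrt b)$:
$$h(Y|\hat H)\le E\log(\pi N(\lambda)b)+\lambda E\frac{|Y|^2}b+E\,\psi\Bigl(\frac{|Y|^2}b\Bigr).$$
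We have $E[|Y|^2\mid X,\hat H]=m|X|^2+1$, so the middle term is at most $\lambda\rho$. For the last term, concavity, monotonicity and subadditivity give
$$E\Bigl[\psi\Bigl(\frac{|Y|^2}b\Bigr)\Bigm|X,\hat H\Bigr]\le\psi\Bigl(|X|^2+\frac1b\Bigr)\le\psi(|X|^2)+\log\Bigl(1+\frac\epsilon b\Bigr).$$
The term $E\psi(|X|^2)$ now cancels in (16), leaving
$$I(X;Y|\hat H)\le E\log(b+\epsilon)+\lambda\rho+\log N(\lambda)-1 .$$
This is the right side of (5). Bounding $h(Y|\hat H)$ by the Gaussian entropy instead gives
$$I_G\le E\log(1+\rho m)-E\psi(\rho W). \tag{17}$$

**The gap.** Since $m=E[|H|^2\mid\hat H]$, conditional Jensen gives, for $u>0$,
$$\frac d{du}E\log\frac{u+m+\epsilon}{u+|H|^2}=E\frac1{u+m+\epsilon}-E\frac1{u+|H|^2}\le0 .$$
Comparing $u=1/\rho$ with the limit $u\downarrow0$ yields
$$E\log(1+\rho(m+\epsilon))\le C_{\rm coh}+\delta. \tag{18}$$
This bounds the gap in (5). With (17), it also completes (7).

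It remains to prove the inequality in (6), which is trivial if $\epsilon=0$. By Cauchy–Schwarz, $E\bigl|g-|H|^2\bigr|\le2\sqrt\epsilon$, so
$$E\bigl|m+\epsilon-|H|^2\bigr|\le4\sqrt\epsilon. \tag{19}$$
Concavity of the logarithm gives
$$\log(m+\epsilon)\le\log(|H|^2+u)+\frac{\bigl|m+\epsilon-|H|^2\bigr|}{u}.$$
Take $u=\epsilon^{1/4}$ and average. $\blacksquare$

## 5. Proof of Corollary 3

Under (AP), inequality (6) and dominated convergence give $\delta\to0$. The first two formulas then follow from (5), (7), and (15) with $X=X_G$.

**(a)** Put $\chi(t)=\psi(\rho t)-\psi(\rho)$. By (13), $\chi$ is nondecreasing and is 1-Lipschitz as a function of $\log t$. Using $\lambda=1/\rho$ as a trial value in (4), we get
$$D(X_G\|X_\psi)=E\psi(\rho W)-\Lambda(\psi)\le E\chi(W)+\log Ee^{-\chi(W)}.$$
Suppose $\rho V\to0$ in probability. Then $b:=E\frac{\rho V}{1+\rho V}\to0$, and (13) gives $\chi'(t)\le b\max(1,1/t)$. The right side above is therefore at most $b+\log E\max(1,W^{-b})$, which tends to zero.

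Conversely, suppose $D(X_G\|X_\psi)\to0$. By Pinsker's inequality, the density of $|X_\psi|^2/\rho$ tends to $e^{-t}$ in $L^1$. The logarithm of this density is $-\chi(t)$ plus an affine function of $t$.

Every sequence $\rho\to\infty$ has a subsequence along which these densities converge a.e. and, by Arzelà–Ascoli, $\chi\to\chi_\infty$ locally uniformly on $(0,\infty)$. The continuous function $\chi_\infty$ is then an a.e. limit of affine functions, so it is affine. Since $|\chi_\infty(t)|\le|\log t|$, it is zero. Hence $\chi\to0$ pointwise.

If $V\le M\Phi$, the EPI gives
$$\psi(t)\ge E\log(1+tV/M). \tag{20}$$
Together with $\psi\le\bar\psi$, this yields
$$\chi(2M)\ge E\log\frac{1+2\rho V}{1+\rho V}.$$
The left side tends to zero, so $\rho V\to0$ in probability.

**(b)** Here $\psi(t)=\log(1+\epsilon t)$, so $N(\lambda)=e^zE_1(z)/\epsilon$ with $z=\lambda/\epsilon$. This gives the formula for $C$.

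Let $x=\rho\epsilon\to\infty$, and recall that $E_1(z)\sim\log(1/z)$ as $z\downarrow0$. The choice $z=1/(x\log x)$ shows that the minimum is at most $\log\log x+o(1)$. By (14) the minimizer satisfies $z\le1/x$, so the minimum is at least $\log E_1(1/x)=\log\log x+o(1)$. Finally, (7) and $E\log W=-\gamma$ give
$$I_G=\log(1/\epsilon)+E\log|H|^2+\gamma+o(1).$$
Subtracting proves (8). $\blacksquare$

## 6. Proof of Theorem 4

**Lemma 6.** Fix numbers $g,V\ge0$ with $m=g+V>0$. Let $E|X|^2=\rho$ and $h(X)>-\infty$. Put
$$\kappa=\frac Vm,\qquad\zeta=\log\frac{1+V|X|^2}{1+V\rho},\qquad j=-E\zeta\ge0,\qquad\ell=\log(e+j),$$
$$J=h(X)+\log\frac m{\pi e}-E\log(1+V|X|^2).$$
Then $R_{g,V}[X]\ge J-c\,(\sqrt{\kappa\ell}+\kappa\ell)$ for an absolute constant $c$.

*Proof.* Note that $Ee^\zeta=1$ and $\ell\ge1$. All implied constants below are absolute.

*Case $V\ge g$.* From $h(X)\le h(|X|^2)+\log\pi$, the bound $m\le2V$, and a change of variables, we get $J\le h(\zeta)+\log(2/e)$. Also $E|\zeta|=j+2E\zeta_+\le j+2$. The maximum-entropy bound $h(\zeta)\le\log(2eE|\zeta|)$ then gives
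$$J\le\log(4(j+2))\le3\ell\le6\kappa\ell .$$
The claim follows because $R_{g,V}[X]\ge0$.

*Case $0<V<g$.* Let $k=V/g$, so that $k<1$ and $k\le2\kappa$. Given $X$, the estimators $U_s/\sqrt s$ and $Y/\hat h$ are unbiased, with error variances $1/s$ and $v=(1+V|X|^2)/g$. Their ideal weights depend on the unknown ratio
$$a=sv=k|\sqrt sX|^2+s/g .$$
We estimate this ratio by soft thresholding, a device from [13]:
$$\hat a=k(|U_s|-\theta)_+^2+s/g,\qquad\theta=\sqrt{2\ell}.$$
Put $w=\hat a/(1+\hat a)$, $w_0=a/(1+a)$ and $s_0=V/(1+\rho V)$. Apply (10) with
$$\hat X_s=\begin{cases}Y/\hat h,&s<s_0,\\ w\,U_s/\sqrt s+(1-w)Y/\hat h,&s\ge s_0.\end{cases}$$

The interval $s<s_0$ contributes $s_0Ev=k$ to the integral in (10). For $s\ge s_0$,
$$s\,E\bigl[|X-\hat X_s|^2\bigm|X,G\bigr]=w^2|G|^2+\frac a{(1+\hat a)^2}=\Bigl[w_0^2|G|^2+\frac a{(1+a)^2}\Bigr]+e_1+e_2,$$
where
$$e_1=\frac a{(1+\hat a)^2}-\frac a{(1+a)^2},\qquad e_2=(w^2-w_0^2)|G|^2 .$$
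The bracket has mean $a/(1+a)$ over $G$. Its contribution to the integral in (10) is therefore at most $E\log(1+Sv)$.

To bound the other terms, fix $(X,G)$ and integrate against $ds/s=da/a$. Put $\alpha=\sqrt k(\theta+|G|)$ and $\beta=\sqrt k(|G|-\theta)_+$. The triangle inequality gives
$$\sqrt{ks}\,|X|-\alpha\le\sqrt k\,(|U_s|-\theta)_+\le\sqrt{ks}\,|X|+\beta. \tag{21}$$

*The term $e_1$.* Write $z=\sqrt{1+a}$. The map $y\mapsto\sqrt{1+s/g+y^2}$ is increasing and 1-Lipschitz on $[0,\infty)$, so (21) gives $\sqrt{1+\hat a}\ge\max(1,z-\alpha)$. Hence
$$\int_{s_0}^Se_1\frac{ds}s\le\int_1^\infty2z\bigl[\max(1,z-\alpha)^{-4}-z^{-4}\bigr]dz=\frac83\alpha+\alpha^2 .$$
The mean of the right side is $O(\sqrt{k\ell}+k\ell)$.

*The term $e_2$.* By (21), $\hat a-a\le2\beta\sqrt a+\beta^2$. Also
$$w^2-w_0^2\le2(w-w_0)_+\le\frac{2(\hat a-a)_+}{(1+a)^2}.$$
At $s=s_0$, the variable $a$ equals $a_0=ke^\zeta$. Therefore
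$$\int_{s_0}^Se_2\frac{ds}s\le|G|^2\int_{a_0}^\infty\frac{4\beta\sqrt a+2\beta^2}{a(1+a)^2}\,da\le|G|^2\Bigl[2\pi\beta+2\beta^2\log\Bigl(1+\frac1{a_0}\Bigr)\Bigr]. \tag{22}$$
Here $a_0$ is independent of $G$, and $E\log(1+1/a_0)\le k+\log(1/k)+j$. Clearly $E[\beta|G|^2]=O(\sqrt k)$. By Cauchy–Schwarz,
$$E[\beta^2|G|^2]\le k\sqrt{E|G|^8\,\Pr(|G|>\theta)}=\frac{\sqrt{24}\,k}{e+j}.$$
The mean of the right side of (22) is thus $O(\sqrt k+k\log(e/k))=O(\sqrt k)$.

Insert these bounds in (10) and let $S\to\infty$:
$$R_{g,V}[X]\ge h(X)-\log(\pi e)-E\log v-O(\sqrt{k\ell}+k\ell).$$
The main term equals $J-\log(1+k)$, and $\log(1+k)\le k\le2\kappa$. This proves the claim.

*Case $V=0$.* The quantity $R_{g,V}[X]$ is nonincreasing in $V$. Let $V\downarrow0$ in the preceding case. $\blacksquare$

**Proof of Theorem 4.** Under (AP), $m>0$ almost surely. By Jensen's inequality,
$$E\log(\rho m)\ge E\log(\rho|H|^2)=C_{\rm coh}-o(1).$$
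Average Lemma 6 over $\hat H$ and put $\omega=E[\kappa\ell]$. This gives
$$R[X]\ge C_{\rm coh}-D(X\|X_G)-E\bar\psi(|X|^2)-c(\sqrt\omega+\omega)-o(1), \tag{23}$$
where the last term does not depend on $X$.

For upper bounds, note that $R[X]$ is unchanged if the error is replaced by a conditionally $\mathcal{CN}(0,V)$ error. Apply Theorem 1(a), (5) and (17) to that channel. Then apply (18) to the original channel. The result is
$$R^\star\le C_{\rm coh}-E\bar\psi(\rho W)+\delta,\qquad R^\sharp\le C_{\rm coh}-\Lambda(\bar\psi)+\delta. \tag{24}$$

**(a)** Convexity of $u\mapsto\log(1+xe^u)$ gives $E\log(1+xW)\ge\log(1+xe^{-\gamma})$ for $x\ge0$. So $j\le\gamma$ for $X=X_G$.

Next, $V\to0$ in $L^1$, and $m-|H|^2\to0$ in $L^1$ by (19). Since $|H|^2$ has a fixed law with no atom at zero, $\kappa\to0$ in probability. As $\kappa\le1$, it follows that $\omega\to0$. Combining (23), (24) and (7) proves (a).

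**(b)** For any $X$ we have $j\le\log(1+\rho V)\le\log(1+\rho)+V$. Hence
$$\omega\le E[\kappa]\log\bigl(e+\log(1+\rho)\bigr)+\epsilon\longrightarrow0 .$$
Take $X=X_{\bar\psi}$ in (23) and use (15) for $\bar\psi$. The resulting lower bound matches (24).

If $V\le M\Phi$, where we may take $M\ge1$, then (20) gives $\bar\psi\le\psi+\log M$. So $\Lambda(\bar\psi)\le\Lambda(\psi)+\log M$, and Corollary 3 yields (9). $\blacksquare$

**Remark (some decay condition is necessary).** Take the Rayleigh model with fixed $\epsilon$, and put $p=\epsilon/(2m)$. Define a second channel in which, given $\hat H$, the fading is zero with probability $p$ and otherwise has law
$$\mathcal{CN}\Bigl(\frac{\hat H}{1-p},\frac\epsilon{2(1-p)^2}\Bigr).$$
Both channels have the same conditional mean and variance.

By Theorem 2 and the estimate in Section 5(b), the first channel has capacity $\log\log\rho+O(1)$. In the second, reveal to the receiver whether the fading is zero. On the nonzero branch $\psi(t)\ge\log(1+\epsilon t/2)$, so the same results bound the capacity by $(1-Ep)\log\log\rho+O(1)$.

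The difference diverges for each fixed $\epsilon$, and hence also when $\epsilon\to0$ slowly enough. So no generally valid lower bound based only on the law of $(g,V)$ can approach the Rayleigh capacity at every decay rate.

## 7. Proof of Theorem 5

Let $K_n$ be the covariance matrix of $\tilde H^n$, and let $T=\operatorname{diag}(|X_k|^2)$. Then
$$I(X^n;Y^n|\hat H^n)=h(Y^n|\hat H^n)-n\log(\pi e)-E\log\det(I+K_nT). \tag{25}$$

**Lower bound.** We use log-uniform inputs, as in [4]. Let the $X_k$ be i.i.d. and circularly symmetric, with $\log|X_k|^2$ uniform on $[\log\rho-L,\log\rho]$. Then $h(X_1)=\log(\pi L)+E\log|X_1|^2$. Conditioning on $H^n$ and $Z^n$ gives
$$h(Y^n|\hat H^n)\ge n\bigl(h(X_1)+E\log|H_1|^2\bigr).$$
Also
$$\det(I+K_nT)=\det T\,\det(T^{-1}+K_n)\le\det T\,\det(e^L\rho^{-1}I+K_n).$$
Insert both bounds in (25), apply Szegő's theorem, and optimize over $L$.

**Upper bound.** Put $\Psi(u)=\int\log(1+e^uf)$. This function is convex, with $0\le\Psi'\le1$. The next lemma removes the need for a peak constraint.

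**Lemma 7.** For real $u_1,\dots,u_n$ with mean $\bar u$,
$$F(u_1,\dots,u_n):=\log\det\bigl(I+K_n\operatorname{diag}(e^{u_k})\bigr)\ge n\Psi(\bar u).$$

*Proof.* Expand in principal minors:
$$e^F=\sum_{\mathcal J\subseteq\{1,\dots,n\}}\det\bigl((K_n)_{\mathcal J}\bigr)\exp\sum_{k\in\mathcal J}u_k .$$
All coefficients are nonnegative. So $F$ is convex, and it does not decrease when the sequence is extended at either end. By Fischer's determinant inequality and stationarity, $F$ is also subadditive under concatenation.

Extend $(u_k)$ periodically and fix a positive integer $r$. Each of the $n$ windows $(u_{i+1},\dots,u_{i+rn})$, $0\le i<n$, lies within $r+1$ full periods. Its value of $F$ is therefore at most $(r+1)F(u_1,\dots,u_n)$. The average of these $n$ windows is the constant vector $\bar u$. By convexity,
$$\log\det(I+e^{\bar u}K_{rn})\le(r+1)F(u_1,\dots,u_n).$$
Divide by $r$, let $r\to\infty$, and apply Szegő's theorem. $\blacksquare$

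Now take any input satisfying the average-power constraint, and put
$$u=\frac1n\sum_kE\log(1+|X_k|^2)\le u_*:=\log(1+\rho).$$
For positive semidefinite matrices, $\det(I+M_1+M_2)\le\det(I+M_1)\det(I+M_2)$. Apply this with $M_1=K_n^{1/2}TK_n^{1/2}$ and $M_2=K_n$. Hadamard's inequality gives $\det(I+K_n)\le(1+\epsilon)^n$. Then Lemma 7, applied to the diagonal of $I+T$, and Jensen's inequality yield
$$\frac1nE\log\det(I+K_nT)\ge\Psi(u)-\log(1+\epsilon). \tag{26}$$

For the output entropy, apply duality to each $Y_k$ with the Gamma-type density of [4]:
$$q(y)=\frac{|y|^{2(\alpha-1)}e^{-|y|^2/(1+\rho)}}{\pi\Gamma(\alpha)(1+\rho)^\alpha},\qquad0<\alpha\le1 .$$
We have $E\log|Y_k|^2\le E\log(1+|X_k|^2)$ and $\frac1n\sum_kE|Y_k|^2\le1+\rho$. Hence
$$\frac1nh(Y^n|\hat H^n)\le\log(\pi e)+\log\Gamma(\alpha)+\alpha(u_*-u)+u. \tag{27}$$

Let $\varphi(u)=u-\Psi(u)=-\int\log(f+e^{-u})$, which is nondecreasing and 1-Lipschitz. Choose $L=\max(1,u_*-u)$ and $\alpha=1/L$. Then $\Gamma(\alpha)=L\,\Gamma(1+\alpha)\le L$, and
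$$\alpha(u_*-u)+\varphi(u)\le1+\varphi(u_*-L).$$
This is an equality if $u_*-u\ge1$, and it follows from the Lipschitz property otherwise. Combining (25)–(27) gives
$$\frac1nI(X^n;Y^n|\hat H^n)\le\log L+\varphi(u_*-L)+1+\log(1+\epsilon).$$
Finally, $\varphi(u_*-L)\le\varphi(\log\rho-L)+\log(1+1/\rho)$, and $\log L+\varphi(\log\rho-L)\le A(\rho)$ by definition. $\blacksquare$
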